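# Exact Vortex Motion and the Onset of Stripes in Interacting Rotating Bose-Einstein Condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** A vortex lattice in a deformed harmonic trap can turn into a set of stripes. Mueller and Ho explained this by dropping the interaction from the dynamics. We treat the full two-dimensional Gross-Pitaevskii equation. For every repulsive coupling and every time-dependent harmonic trap, the vortices of an infinite lattice follow classical orbits exactly until those orbits focus. The result extends to large clouds with a controlled error. The density, unlike the vortex positions, depends strongly on the coupling. We determine it for slow strains of any size, and prove that at strong coupling empty stripes open when the stretch of the lattice exceeds $3gn/\pi\hbar\Omega$.

Rapidly rotating condensates allow a vortex lattice to be strained far from equilibrium while it is watched. At JILA, a small static trap anisotropy converted a triangular lattice into stripes several times per rotation [1]. More recently, a saddle potential rotating with the cloud was used at MIT to squeeze a lattice into rows, which later broke into droplets [2].

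Mueller and Ho [3] explained the JILA observations by "kinetic evolution". They replaced the mean field $g|\Psi|^2$ by a constant and propagated a lowest Landau level wavefunction. That replacement is not controlled, because the mean field falls to zero in every vortex core. Cozzini and Stringari [4] included the pressure through rotational hydrodynamics, but assumed that the vortices move with the coarse-grained flow and did not calculate the density between them. Later work simulated the squeezed interacting lattice [5] and studied lattice stability within the lowest Landau level [6].

Here we keep the interaction and all Landau levels. We show that the vortex motion found in Ref. [3] is exact at any coupling, and is not special to their trap or wavefunction (Sec. I). We then find the state reached under slow strain (Sec. II) and its stripe profile at strong coupling, which has a sharp threshold (Sec. III). Section IV carries these results over to finite clouds.

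**I. Comoving evolution: Exact reduction and motion of the vortices:** We set $\hbar=M=1$ and study
$$
i\partial_t\Psi=\left[-\tfrac12\nabla^2+\tfrac12{\bf r}\cdot K(t){\bf r}+g|\Psi|^2\right]\Psi , \tag{1}
$$
where $g\ge0$ and $K(t)$ is a real symmetric matrix, smooth for $t\geq 0$. Let $\mathsf J$ be the rotation by $90^\circ$. A classical particle that starts at ${\bf x}$ with velocity $\Omega\mathsf J{\bf x}$ is later at $F(t){\bf x}$, where
$$
\ddot F=-KF,\qquad F(0)=1,\qquad \dot F(0)=\Omega\mathsf J . \tag{2}
$$
We work on a closed time interval on which $D=\det F>0$.

Since $K$ is symmetric, $F^T\dot F-\dot F^TF=2\Omega\mathsf J$ is conserved. Together with $F^T\mathsf JF=D\mathsf J$, this gives
$$
\dot FF^{-1}=S+\frac{\Omega}{D}\mathsf J,\qquad \dot S+S^2+K=\frac{\Omega^2}{D^2}, \tag{3}
$$
with $S$ symmetric and $S(0)=0$. Now substitute
$$
\Psi({\bf r},t)=D^{-1/2}e^{i{\bf r}\cdot S{\bf r}/2}\,u(F^{-1}{\bf r},\sigma),\qquad d\sigma=dt/D. \tag{4}
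$$

Write ${\bf p}=-i\nabla_{\bf r}$. The phase factor turns the one-body Hamiltonian into $\frac12p^2+S{\bf r}\cdot{\bf p}-\frac i2{\rm tr}\,S+\Omega^2r^2/2D^2$. The factor $D^{-1/2}$ removes the trace, and the moving coordinates subtract $\dot FF^{-1}{\bf r}\cdot{\bf p}$. What remains is $\frac12({\bf p}-\Omega\mathsf J{\bf r}/D)^2$. In the variable ${\bf x}=F^{-1}{\bf r}$, Eq. (1) therefore becomes
$$
i\partial_\sigma u=(h_G+g|u|^2)u,\qquad h_G=\tfrac12{\bf \Pi}\cdot G{\bf \Pi}, \tag{5}
$$
where ${\bf \Pi}=-i\nabla-\Omega\mathsf J{\bf x}$ and $G=D(F^TF)^{-1}$. The whole effect of the trap is an inverse mass tensor $G$ of unit determinant.

Equation (4) is a rotational version of the scaling and affine transformations of Ref. [7], in which the flow is irrotational. Keeping the rotation removes the potential from Eq. (5). That equation is then invariant under inversion and under the magnetic translations
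$$T_{\bf b}u({\bf x})=e^{i\Omega\mathsf J{\bf b}\cdot{\bf x}}u({\bf x}-{\bf b}).$$
In the laboratory frame the latter invariance is the harmonic potential theorem [8].

Let $\{{\bf b}\}$ be a lattice with basis ${\bf b}_1,{\bf b}_2$ and cell area $\pi/\Omega$. The translations $T_{{\bf b}_1}$ and $T_{{\bf b}_2}$ commute. Let ${\cal H}$ be the space of functions with
$$
T_{{\bf b}_1}u=T_{{\bf b}_2}u=-u,\qquad u(-{\bf x})=-u({\bf x}). \tag{6}
$$
It contains the infinite-lattice theta function of Ref. [3], together with components in higher Landau levels. (Magnetic boundary conditions of this kind are used numerically in Ref. [9].) We write $\langle\cdot\rangle$ for the cell average and $(f_1,f_2)=\langle\bar f_1f_2\rangle$. Sobolev norms $H^k$ are built from ${\bf \Pi}$.

From here on a dot on a comoving quantity means $\partial_\sigma$. The energy $E(u)=(u,h_Gu)+\frac g2\langle|u|^4\rangle$ obeys
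$$
|\dot E|\le\Gamma\,(u,h_Gu),\qquad \Gamma=\|G^{-1/2}\dot GG^{-1/2}\|, \tag{7}
$$
so the $H^1$ norm stays bounded. The linear propagator is bounded on every $H^k$, because ${\bf \Pi}$ obeys a linear Heisenberg equation. The standard two-dimensional argument [10], which bounds $\sup|u|^2$ by the logarithm of the $H^2$ norm, then gives a unique solution for $H^2$ data, on the cell or in the plane. It keeps the smoothness of its data and depends smoothly on them.

Equation (5) preserves ${\cal H}$, and Eq. (6) forces a zero at each lattice site. This proves:

**Result 1.** *For any $g\ge0$, any $K(t)$ and any smooth initial state in ${\cal H}$, the density remains periodic on the lattice $\{F(t){\bf b}\}$ as long as $D>0$, and $\Psi$ vanishes at every point $F(t){\bf b}$.*

By inversion symmetry, each of these zeros has odd winding number if it is isolated. The restriction $D>0$ cannot be removed, since the mean density is proportional to $1/D$.

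To describe the geometry, let $b$ be the length of the shortest vector of the moving lattice, and $d$ the spacing of the rows parallel to it. The stretch parameter of Ref. [3] is $\bar v=d/b=\pi D/\Omega b^2$. Let $\lambda_\pm$ be the eigenvalues of $FF^T$. For an initially triangular lattice, $|F{\bf b}|^2\ge\lambda_-|{\bf b}|^2$ gives
$$
\bar v\le\tfrac{\sqrt3}{2}\sqrt{\lambda_+/\lambda_-}. \tag{8}
$$
Equality holds exactly when a nearest-neighbor vector is mapped onto the minor axis.

For the JILA trap, $\omega_{x,y}=\omega(1\pm\epsilon)$. Taking $\Omega=\omega$, the solution of Eq. (2) is
$$F=(\cos\epsilon\omega t-\Sigma_1\sin\epsilon\omega t)\,e^{\omega t\mathsf J}+O(\epsilon),$$
where $\Sigma_i$ are the Pauli matrices. Once the strain is appreciable, the minor axis lies at $45^\circ$ and equality in Eq. (8) recurs six times per period. The alignment rule of Refs. [1,3] thus holds at every coupling, up to the focal time $\omega t\approx\pi/4\epsilon$.

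**II. The condensate under slow strain:** For a lattice of mean density $n$, we normalize $\langle|u|^2\rangle=1$ and replace $g$ by $\gamma=gn$. Let $\phi$ minimize $E$ among normalized states of ${\cal H}$. It satisfies $H\phi=\mu\phi$, with $H=h_G+\gamma|\phi|^2$.

Lattice states of this type were constructed for the Ginzburg-Landau equations near the upper critical field and at weak fields [11]. We need the following features for every $G$ and every $\gamma\ge0$. They are proved in the Appendix.

**(a)** $\phi$ is unique up to a phase and depends smoothly on $G$ and $\gamma$.

**(b)** Its only zeros are the lattice sites. They are simple and have winding number $+1$.

**(c)** $\mu$ is the lowest eigenvalue of $H$ on ${\cal H}$, and is nondegenerate.

Now let $G$ be a smooth function of $s=\zeta\sigma$ on $0\le s\le s_*$, where $\zeta$ is a small rate. An example is $F=e^{\Omega t\mathsf J}e^{-q\Sigma_3}$, with $q$ a smooth function of $\zeta t$ that starts from zero with zero slope. Then $D=1$, $\sigma=t$, $G=e^{2q\Sigma_3}$, and Eq. (2) gives
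$$
K=\Omega^2-\dot q^2+e^{\Omega t\mathsf J}(2\Omega\dot q\,\Sigma_1+\ddot q\,\Sigma_3)e^{-\Omega t\mathsf J}. \tag{9}
$$
This is the corotating saddle of Ref. [2], switched on smoothly, with the trap frequency retuned at order $\zeta^2$.

**Result 2.** *If $u=\phi$ at $s=0$, then for $0\le s\le s_*$,*
$$
\min_\beta\|u-e^{i\beta}\phi(s)\|_{H^1}\le C\zeta . \tag{10}
$$
*The constant depends only on the initial lattice, the path $G(s)$ and an upper bound on $\gamma$. Neither the strain nor the coupling needs to be small.*

We use a corrected relative energy, in the spirit of other nonlinear adiabatic theorems [12]. For normalized $u$,
$$
\Delta\equiv E(u)-E(\phi)=(u,(H-\mu)u)+\tfrac\gamma2\langle(|u|^2-|\phi|^2)^2\rangle . \tag{11}
$$
Write $u=e^{i\beta}(\phi+w)$, choosing $\beta$ so that $(\phi,\phi+w)\ge0$. Then $(\phi,w)=-\frac12(w,w)$, and feature (c) gives $\|w\|_{H^1}^2\le C\Delta$. By Eq. (7), $\Delta$ is bounded, so higher powers of it are $O(\Delta)$.

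Let a prime denote $d/ds$, and fix the phase of $\phi$ by $(\phi,\phi')=0$. Define
$${\cal L}w=(H-\mu)w+2\gamma\phi\,{\rm Re}(\bar\phi w),$$
which is symmetric with respect to ${\rm Re}(\cdot,\cdot)$. Differentiating $H\phi=\mu\phi$ gives $h_G'\phi=\mu'\phi-{\cal L}\phi'$. Hence
$$
\dot\Delta=\zeta[(u,h_G'u)-(\phi,h_G'\phi)]=-2\zeta\,{\rm Re}({\cal L}\phi',w)+O(\zeta\Delta). \tag{12}
$$

To cancel the linear term, consider $Q={\rm Im}[(\phi',u)(u,\phi)]$, which is $O(\sqrt\Delta)$. Since $Q$ does not depend on the phase of $u$, we may differentiate it using
$$\dot u\to-i(h_G+\gamma|u|^2-\mu)u=-ie^{i\beta}[{\cal L}w+O(|w|^2+|w|^3)].$$
This contributes $-{\rm Re}({\cal L}\phi',w)+O(\Delta)$ to $\dot Q$. The explicit dependence on $s$ contributes $\zeta\,{\rm Im}[(\phi'',u)(u,\phi)]$. That term is $O(\zeta\sqrt\Delta)$, because $(\phi'',\phi)=-(\phi',\phi')$ is real. Therefore
$$
\partial_\sigma(\Delta-2\zeta Q)=O(\zeta\Delta+\zeta^2\sqrt\Delta). \tag{13}
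$$
For large enough $C_1$, the quantity $\Delta-2\zeta Q+C_1\zeta^2$ is comparable to $\Delta+\zeta^2$. By Eq. (13) it grows at a rate at most $C\zeta$. Thus $\Delta\le C\zeta^2$ for $\zeta\sigma\le s_*$, which proves Eq. (10).

**III. The onset of stripes:** It remains to find the shape of $\phi$. The area-preserving map ${\bf x}\to G^{-1/2}{\bf x}$ sets $G=1$ and gives the lattice its physical shape. Rotate the axes so that ${\bf b}_1=(b,0)$ is a shortest vector. The vortex rows are then the lines $y\in d\mathbb Z$, with $bd=\pi/\Omega$.

Let $Yd/2$ be the signed distance from the nearest midline between two rows, so that $|Y|\le1$. Define
$$
\nu=\frac{\bar v}{\bar v_c},\qquad \bar v_c=\frac{3gn}{\pi\hbar\Omega}, \tag{14}
$$
where we have restored $\hbar$.

For $u\in{\cal H}$, the function $e^{-i\Omega xy}u$ is antiperiodic in $x$. On its Fourier component $e^{i(2m+1)\pi x/b}$, the operator $\Pi_x$ acts as multiplication by $2\Omega[y+(m+\frac12)d]$. This has magnitude at least $\pi|Y|/b$ for every $m$. Since $\pi^2/2b^2=\frac32\gamma\nu$, dropping $\Pi_y$ gives
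$$
E(u)\ge\gamma\,{\cal T}(|u|^2),\qquad {\cal T}(p)=\langle\tfrac32\nu Y^2p+\tfrac12p^2\rangle . \tag{15}
$$
Among densities $p\ge0$ of unit mean, ${\cal T}$ is minimized by
$$
P_\nu(Y)=\begin{cases}1+\frac\nu2(1-3Y^2), & \nu\le1,\\[2pt] \frac32\max(\nu^{1/3}-\nu Y^2,\,0), & \nu\ge1.\end{cases} \tag{16}
$$
Indeed, $\frac32\nu Y^2+P_\nu$ is constant where $P_\nu>0$ and is no smaller elsewhere. Expanding about $P_\nu$ therefore gives
$$
{\cal T}(p)-{\cal T}(P_\nu)\ge\tfrac12\langle(p-P_\nu)^2\rangle . \tag{17}
$$

For a matching upper bound, take $u_0=e^{i\Omega x(y+d)}f(Y)$ on the strip $-d<y<0$, and zero elsewhere. Here $f$ is real, even, and vanishes at $Y=\pm1$. One checks that $T_{{\bf b}_1}u_0=-u_0$ and $T_{{\bf b}_2}u_0({\bf x})=u_0(-{\bf x})$. Hence $\sum_l(-T_{{\bf b}_2})^lu_0$ belongs to ${\cal H}$. Its energy is $\gamma{\cal T}(f^2)+2\langle(df/dY)^2\rangle/d^2$.

With $Y_0=\min(1,\nu^{-1/3})$, choose
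$$f\propto\sqrt{P_\nu}\,\min\!\left[1,(Y_0-|Y|)/\delta\right]\quad\text{for }|Y|<Y_0,$$
and $f=0$ otherwise. After normalization, ${\cal T}(f^2)={\cal T}(P_\nu)+O(\delta)$ and $\langle(df/dY)^2\rangle=O(1/\delta)$, uniformly for bounded $\nu$.

Set $\delta=1/(d\sqrt\gamma)=(\Omega/\pi\gamma\bar v)^{1/2}$. This is small when $\gamma\gg\Omega$, because $\bar v\ge\sqrt3/2$. We obtain
$$
E(\phi)\le\gamma\left[{\cal T}(P_\nu)+C\sqrt{\Omega/\gamma\bar v}\right]. \tag{18}
$$
Equations (15), (17) and (18) bound the distance from $|\phi|^2$ to $P_\nu$. Combining this with Eq. (10) and the embedding $H^1\subset L^4$ gives our central result.

**Result 3.** *Fix $\nu_{\max}$, and let $gn/\Omega$ exceed a constant depending only on $\nu_{\max}$. Under the slow strain of Result 2, whenever $\nu\le\nu_{\max}$,*
$$
\left\langle(|u|^2-P_\nu)^2\right\rangle^{1/2}\le C_0\left(\frac{\Omega}{gn\,\bar v}\right)^{1/4}+C\zeta . \tag{19}
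$$
*Here $C_0$ depends only on $\nu_{\max}$, and $C$ has the same dependence as in Result 2.*

The limiting profile changes character at $\bar v=\bar v_c$. Below this value the density is a chain of parabolic arcs, with minima $(1-\nu)n$ along the vortex rows. Above it the condensate separates into strips, and empty bands cover the fraction $1-\nu^{-1/3}$ of the plane.

At threshold the spacing along a row is $b=\pi\sqrt{2/3}\,\xi$, where $\xi=(2gn)^{-1/2}$ is the healing length. For the trap (9), with a nearest-neighbor vector of a triangular lattice along the compressed axis, $\bar v=\frac{\sqrt3}{2}e^{2q}$. The bands then open at $q=\frac12\ln(2\sqrt3\,gn/\pi\Omega)$.

The layered flow resembles the laminar rotation proposed for helium by Landau and Lifshitz [13]. Feature (b) shows, however, that each dark line of $\phi$ still contains a row of separate, singly quantized vortices.

The interaction changes the stripe contrast at leading order. For the theta function used in Ref. [3], the first density harmonic has relative amplitude $e^{-\pi/2\bar v}$, which approaches one for $\bar v\gg1$. Equation (16) gives instead $|\langle P_\nu\cos\pi Y\rangle|=\Omega\bar v/\pi gn$ for $\nu\le1$. At threshold this is only $3/\pi^2$.

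Interactions also suppress the contrast under fast driving. By Eq. (7), the quantity
$$E-\tfrac\gamma2=(u,h_Gu)+\tfrac\gamma2\langle(|u|^2-1)^2\rangle$$
grows at a rate at most $\Gamma$, which does not depend on $\gamma$. For a triangular initial state $\phi$ and large $\gamma$, Eq. (18) bounds its initial value by $C\sqrt{\gamma\Omega}$. Hence, for any trap, including that of JILA,
$$
\langle(|u|^2-1)^2\rangle\le C\sqrt{\Omega/gn}\;\exp\!\int_0^\sigma\Gamma\,d\sigma' . \tag{20}
$$
Kinetic evolution predicts a modulation independent of $g$. At strong coupling it therefore gives the right vortex positions but the wrong density.

**IV. Finite clouds:** We now return to Eq. (5) in the plane. Let the local mean density be $\alpha({\bf x}/R)^2$, where $R\ge1$ measures the cloud radius and $\alpha$ is real, smooth and compactly supported. An inverted parabola with a rounded edge is an example.

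For each ${\bf X}$, let $U({\bf x},{\bf X},\sigma)$ be the solution in ${\cal H}$ that starts from $\alpha({\bf X})\phi({\bf x})$, with $\phi$ taken at $G=1$ and $\gamma=g\alpha({\bf X})^2$. By feature (a), $U$ is smooth in all its variables. Put $U_R=U({\bf x},{\bf x}/R,\sigma)$, and measure errors by
$${\cal N}(w)=\int(|{\bf \Pi}w|^2+|w|^2+g|w|^4).$$
Let ${\cal N}_{\rm cell}$ be the same integral over a single cell.

**Result 4.** *Let $u$ be an $H^2$ solution of Eq. (5) in the plane, with ${\cal N}(u-U_R)={\cal N}_0$ initially. No symmetry of $u$ is assumed. Then, for any trap,*
$$
{\cal N}(u-U_R)\le C({\cal N}_0+1),\qquad {\cal N}_{\rm cell}(u-U_R)\le C({\cal N}_0+R^{-2}). \tag{21}
$$
*The constant depends on $g$, $\alpha$, the lattice, the trap and the time interval, but not on $R$ or on the cell.*

To prove this, note that ${\bf \Pi}$ acts on $U_R$ as ${\bf \Pi}-iR^{-1}\nabla_{\bf X}$. Let $V({\bf x},{\bf X},\sigma)$ solve the linear cell problem
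$$
i\dot V=(h_G+2g|U|^2)V+gU^2\bar V-i\nabla_{\bf X}\cdot G{\bf \Pi}U,\qquad V|_{\sigma=0}=0,
$$
with the translation conditions of Eq. (6). Then $W=U_R+V({\bf x},{\bf x}/R,\sigma)/R$ solves Eq. (5) up to a remainder ${\cal R}$. This remainder satisfies $|{\cal R}|+|{\bf \Pi}{\cal R}|\le CR^{-2}$ and is supported in an area $O(R^2)$, so $\|{\cal R}\|_{H^1}^2\le CR^{-2}$. Both $W$ and $\dot W$ are bounded uniformly in $R$.

For $w=u-W$ we use the modulated energy [14]
$$
{\cal E}=\int(\bar wh_Gw+|w|^2+B),\qquad B=g|W|^2|w|^2+\tfrac g2(|W+w|^2-|W|^2)^2 .
$$
It is comparable to ${\cal N}(w)$. Since $\partial B/\partial\bar w=g|u|^2u-g|W|^2W$, we have $i\dot w=Z+{\cal R}$ with $Z=h_Gw+\partial B/\partial\bar w$.

In $\dot{\cal E}$ the term quadratic in $Z$ cancels. The terms from $\dot G$, from $\dot W$ and from $\int|w|^2$ that do not involve ${\cal R}$ are bounded by $C\int(|{\bf \Pi}w|^2+|w|^2+g|w|^3)$. Those involving ${\cal R}$ are bounded by $C\|w\|_{H^1}\|{\cal R}\|_{H^1}+Cg\int|w|^3$. As $|w|^3\le|w|^2+|w|^4$, we get
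$$\dot{\cal E}\le C({\cal E}+R^{-2}),\qquad\text{so}\qquad{\cal E}\le C({\cal N}_0+R^{-2}).$$
The correction $V/R$ contributes $O(R^{-2})$ to ${\cal N}$ per cell and $O(1)$ in total. This proves Eq. (21).

Equation (21) locates individual vortices. Consider the sites ${\bf b}$ at which $|U({\bf x},{\bf b}/R,\sigma)|$ exceeds a fixed positive number on the annulus $\delta\le|{\bf x}-{\bf b}|\le2\delta$. There $U$ has odd winding number. Closeness in $H^1$ on the annulus implies uniform closeness on some circle within it, and hence equal winding numbers.

So if ${\cal N}_0\to0$ as $R\to\infty$, then for large $R$ every such site has a zero of $u$ within $2\delta$. If only ${\cal N}_0=o(R^2)$, the same holds for all but $o(R^2)$ of them.

Under slow strain, Results 3 and 4 give the profile (16) with the local value of $n$. Empty bands therefore appear first in the dilute outer part of the cloud and spread inward.

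Result 4 keeps $gn$ fixed as $R$ grows, so the pressure gradient is weak. Our transformation also applies when it is not. For $g>0$ and $\kappa=\omega^2-\Omega^2>0$, replace Eq. (2) by
$$\ddot F=-KF+\kappa D^{-1}(F^T)^{-1},$$
which is the two-dimensional form of the hydrodynamics of Ref. [4]. The same calculation gives Eq. (5) with the additional static potential $\kappa|{\bf x}|^2/2$.

Let $\rho_{TF}$ be the Thomas-Fermi density in this potential, with the same particle number as $u$. Let ${\cal K}$ be the excess of the total energy over the Thomas-Fermi energy. As in Eq. (17),
$${\cal K}\ge\int\bar uh_Gu+\tfrac g2\int(|u|^2-\rho_{TF})^2.$$
The analogue of Eq. (7) then gives
$$
\tfrac g2\int(|u|^2-\rho_{TF})^2\le{\cal K}(0)\exp\!\int_0^\sigma\Gamma\,d\sigma' . \tag{22}
$$
This bounds the error of rotational hydrodynamics for any smooth, decaying initial state. It does not track single vortices.

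**Final Remarks:** The motion of the vortices is fixed by symmetry and does not depend on the interaction. The stripes do depend on it: at strong coupling and slow strain they become empty only when the vortices in a row are within $\pi\sqrt{2/3}$ healing lengths of each other.

These statements have the following limits.

- They concern two-dimensional mean-field theory.
- Results 1 to 4 assume a crystalline initial state. Crystallization of the trapped ground state is proved in Ref. [15] in the lowest Landau level limit, and we do not prove it at general coupling.
- For a finite cloud, the threshold is obtained by taking $R\to\infty$, then $\zeta\to0$, then $gn/\Omega\to\infty$.
- The constant in Eq. (21) grows with time, so the late breakup seen in Ref. [2] is not excluded.
- For the fast JILA protocol we obtain the lattice geometry and the bounds (20) and (22), but no closed-form density. Nor do we exclude extra vortex pairs under fast driving.

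**Appendix: Proof of features (a) to (c):** Choose coordinates with $G=1$. Call a normalized solution $\phi\in{\cal H}$ of $H\phi=\mu\phi$ *regular* if it has feature (b). At $\gamma=0$ the theta function $\theta$ is regular. We show that regular solutions have features (a) and (c), and that the set of $\gamma$ for which one exists is open and closed in $[0,\infty)$.

*Step 1: A regular solution is the unique minimizer.* Put $\rho=|\phi|^2$ and ${\bf j}={\rm Re}(\bar\phi\,{\bf \Pi}\phi)=\rho{\bf v}$. The current is periodic, odd and divergence free. Hence ${\bf j}=\mathsf J\nabla\psi$ for a smooth, even, periodic $\psi$ with $\psi(0)=0$. Away from the origin ${\rm curl}\,{\bf v}=-2\Omega$, that is,
$$
\nabla^2\psi=\nabla\ln\rho\cdot\nabla\psi-2\Omega\rho . \tag{A1}
$$
It follows that the critical points of $\psi$ have measure zero, and that the origin is its only local minimum in the cell. Thus $\psi>0$ elsewhere, and each set $\{\psi<c\}$ is connected. Let $a({\bf x})$ be the fraction of the cell on which $\psi<\psi({\bf x})$.

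Identifying ${\bf x}$ with $-{\bf x}$ turns the periodic cell into a sphere carrying total flux $\pi$. This is half a flux quantum, whose special role for magnetic ground states is known from Ref. [16].

For almost every $c$, the level set $\psi=c$ consists of smooth closed streamlines that avoid the four fixed points of the inversion. Each streamline bounds a disc not containing the origin, and that disc misses the connected set $\{\psi<c\}$. Stokes' theorem gives
$$\ell\equiv\oint|{\bf v}|\,dl\le\pi(1-a).$$

For smooth $f\in{\cal H}$, the ratio $w=f/\phi$ is even, periodic and bounded, with $\nabla w=O(1/|{\bf x}|)$. Integration by parts gives the usual ground state representation
$$
(f,(H-\mu)f)=\left\langle\tfrac12\rho|\nabla w|^2+{\bf j}\cdot{\rm Im}(\bar w\nabla w)\right\rangle .
$$
Split $\nabla w$ into its components $\partial_nw$ and $\partial_lw$ across and along the streamlines. Apply the coarea formula with $|\nabla\psi|=\rho|{\bf v}|$, and use the parameter $d\tau=|{\bf v}|\,dl$. The tangential terms on one streamline become
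$$\oint\left(\tfrac12|w_\tau|^2+{\rm Im}\,\bar ww_\tau\right)d\tau .$$
Every nonzero wave number $k$ on this loop has $|k|\ge2\pi/\ell\ge2/(1-a)$, so $\frac12k^2+k\ge\frac a2k^2$. Therefore
$$
2(f,(H-\mu)f)\ge\left\langle\rho|\partial_nw|^2+a\rho|\partial_lw|^2\right\rangle . \tag{A2}
$$
The right side vanishes only for constant $w$, which proves (c). Equation (11) then shows that $\phi$ is the unique minimizer up to a phase.

*Step 2: Openness.* By (c), the Hessian ${\rm Re}(w,{\cal L}w)$ is coercive on the orthogonal complement of $\phi$. The implicit function theorem continues $\phi$ smoothly in $\gamma$ and $G$, in every $H^k$. Feature (b) is stable under $C^1$-small perturbations within ${\cal H}$.

*Step 3: No zeros appear in a limit.* Let $\phi_i$ be regular, with $\gamma_i\to\gamma$. As minimizers they have bounded energy. By elliptic regularity, a subsequence converges smoothly to a normalized solution $\phi$.

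Insert $f=\theta$ in Eq. (A2), and use $\rho|\partial w|^2\ge\frac14|\theta|^2|\partial\ln(\rho/|\theta|^2)|^2$. On each compact set $A$ that excludes the origin, this gives
$$
\int_A\left(|\partial_n\ln\rho_i|^2+a_i|\nabla\ln\rho_i|^2\right)\le C_A . \tag{A3}
$$
Equation (A1) implies
$$\nabla^2\ln\psi_i\le\tfrac12|\partial_n\ln\rho_i|^2-\tfrac12|\nabla\ln\psi_i|^2.$$
Integrating this against the square of a cutoff function bounds $\int_A|\nabla\ln\psi_i|^2$ uniformly in $i$.

The limit $\psi$ is not identically zero, by Eq. (A1), so $\ln\psi$ is locally in $H^1$ away from the origin. Circular averages of an $H^1$ function grow at most like $\sqrt{\ln(1/r)}$ as the radius $r\to0$. Near a zero of the smooth function $\psi$, however, $\ln\psi\le\ln r+C$. Hence $\psi>0$ away from the origin.

Since $\psi(0)=0$, it follows that $a_i$ is bounded below on $A$. Equation (A3) now bounds $\int_A|\nabla\ln\rho_i|^2$, and the same argument gives $\rho>0$ away from the origin. The winding number about the origin remains $+1$.

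*Step 4: The zero stays simple.* The limit $\phi$ is real analytic, and vanishes at the origin to some odd order $k$. Expand $\phi=\sum_m\phi_m(r)e^{im\chi}$ in polar coordinates. The equation gives
$$
\phi_{\pm k}=c_\pm r^k\left[1-\frac{\mu\pm k\Omega}{2(k+1)}r^2\right]+O(r^{k+4}),
$$
with $c_\pm$ not both zero. The remaining components together are $O(r^{k+2})$.

The angular mean of $r\partial_r\psi$ is $\sum_m(m-\Omega r^2)|\phi_m|^2$. If $|c_+|\ne|c_-|$, its leading term is $k(|c_+|^2-|c_-|^2)r^{2k}$. If $|c_+|=|c_-|$, its leading term is
$$-2\Omega|c_+|^2\left[1+\frac{k^2}{k+1}\right]r^{2k+2}<0 .$$
Because $\psi>0$, we must have $|c_+|>|c_-|$. The winding number is then $k$, so $k=1$ and the zero is simple. The limit is regular, which completes the proof.
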